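# Necessary and Sufficient Conditions for Low-Gain Integral Control of Nonlinear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which equilibrium input-to-error maps allow exponentially stable multi-input multi-output Lipschitz plants to be regulated by low-gain integral control. The answer is given by the *cycle margin*, the smallest relative perturbation of the reduced dynamics that creates a periodic orbit. Low gain drives the error to zero along all bounded solutions, for every plant with the given map, if and only if this margin is positive. The resulting explicit gain bound is optimal to first order in the margin. We also give necessary and sufficient conditions for global asymptotic stability, and for exponential stability with one gain for all disturbances. Contraction implies a positive margin. So does contraction of areas, which permits multiple equilibria and singular DC gains.

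**Index Terms:** Nonlinear control, integral control, output regulation, singular perturbation, differential inclusions.

## I. Introduction

Integral action is often added to a stable process about which little is known beyond its steady-state response. One would therefore like to know exactly what that response must satisfy for a slow integrator to work.

For a stable LTI plant with DC gain $G(0)$, the controller $\dot\eta=-\varepsilon e$, $u=K\eta$ is stabilizing for small $\varepsilon>0$ if $-G(0)K$ is Hurwitz [2], [3]. For nonlinear plants one studies the *reduced dynamics* $\eta'=F(\eta)$, obtained by replacing the plant with its steady-state map. Desoer and Lin [4] assumed strong monotonicity of this map. Simpson-Porco [1, Thm. 3.1] weakened the assumption to contraction of $F$ on a convex invariant set. He proved local exponential stability, with a gain bound independent of the disturbance.

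Later work has treated input constraints and large regions of attraction under monotonicity-type hypotheses [5], and has obtained global estimates and explicit gain bounds under contraction [6], [7]. Exact convergence is also known for variable-metric gradient controllers [8] and for reduced dynamics with quadratic-type Lyapunov functions [9]. Asymptotic stability of $F$ alone gives practical convergence [10]. All of these conditions are sufficient only. We are not aware of an earlier necessary and sufficient condition for nonlinear multivariable plants.

Our starting point is that the plant lags behind its steady state by an amount proportional to $|\dot\eta|$, and hence to $\varepsilon|F(\eta)|$. The plant therefore perturbs the reduced dynamics *relatively*, and the appropriate slow model is
$$|\eta'-F(\eta)|\le\delta\,|F(\eta)|,\qquad \delta=O(\varepsilon). \tag{1}$$
This model loses nothing. After a short transient, every closed-loop solution satisfies (1) exactly. Conversely, one fixed stable plant reproduces every solution of (1).

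*Contributions:* Section III replaces the contraction hypothesis of [1] by the absence of periodic solutions of (1). Under this condition we prove exact regulation of all bounded solutions, and exponential stability of every equilibrium whose reduced Jacobian is Hurwitz, with one explicit gain bound. No differentiability, uniqueness of equilibria, or convergence rate is needed for regulation. Section IV shows that the condition is necessary and that the bound is sharp to first order. It also characterizes global asymptotic stability and gives the exact condition for the conclusion of [1, Thm. 3.1].

### A. Notation

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the induced matrix norm, and $|a\wedge b|$ for the area of the parallelogram spanned by $a$ and $b$. A dot denotes $\mathrm d/\mathrm dt$, and a prime on a curve denotes the derivative in the slow time $\tau=\varepsilon t$. Differential inequalities hold almost everywhere. The letters $c,C$ denote positive constants that may change from line to line.

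## II. Problem Setup and Assumptions

We consider the plant and controller
$$\dot x=f(x,u,w),\quad e=h(x,u,w),\qquad \dot\eta=-\varepsilon e,\quad u=k(\eta), \tag{2}$$
where $x\in\mathbb R^n$, $u\in\mathbb R^m$, and $e,\eta\in\mathbb R^p$. The constant disturbance $w$ ranges over an arbitrary set $\mathcal W$.

**Assumption 2.1 (Plant and Controller).** There are sets $\mathcal U_w\subseteq\mathbb R^m$, and constants $\ell,a>0$, $M\ge1$, $r\in(0,\infty]$ independent of $w$, such that:

- (A1) there is an $\ell$-Lipschitz map $\pi_x(\cdot,w):\mathcal U_w\to\mathbb R^n$ with $f(\pi_x(u,w),u,w)=0$;
- (A2) $f$ and $h$ are $\ell$-Lipschitz in $(x,u)$ on $\{u\in\mathcal U_w,\ |x-\pi_x(u,w)|<Mr\}$;
- (A3) for constant $u\in\mathcal U_w$, if $|x(0)-\pi_x(u,w)|<r$ then $|x(t)-\pi_x(u,w)|\le M\mathrm e^{-at}|x(0)-\pi_x(u,w)|$ for $t\ge0$;
- (A4) $k:\mathbb R^p\to\mathbb R^m$ is $L_k$-Lipschitz.

This is the setting of [1] without its differentiability requirements. We call the plant *global* if $\mathcal U_w=\mathbb R^m$ and $r=\infty$.

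The equilibrium input-to-error map is $\pi(u,w)=h(\pi_x(u,w),u,w)$. Fix open sets $\mathcal D_w\subseteq\mathbb R^p$ with $k(\mathcal D_w)\subseteq\mathcal U_w$, and define the reduced vector fields
$$F_w(\eta)=-\pi(k(\eta),w),\qquad\eta\in\mathcal D_w.$$
They have a common Lipschitz constant $L$. We set
$$\xi=x-\pi_x(k(\eta),w),\qquad \mathcal O_w=\{(x,\eta):\eta\in\mathcal D_w,\ |\xi|<r\},$$
and drop the index $w$ when it is fixed.

The plant dynamics enter our bounds through two numbers. We say that the plant has *lag* $T$ and *rate* $\lambda$ if there are $c_1,c_2>0$ and locally Lipschitz functions $S_w$ on $\mathcal O_w$ such that
$$c_1|\xi|\le S\le c_2|\xi|,\qquad |e+F(\eta)|\le S,\qquad \dot S\le\lambda\,(T|\dot\eta|-S). \tag{3}$$
The last inequality must hold along every plant solution in $\mathcal O_w$ driven by $u=k(\eta(t))$ with $\eta\in C^1$.

**Lemma 2.2 (Finite Lag).** Under Assumption 2.1, (3) holds for some $T,\lambda>0$.

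*Proof:* We use a standard converse Lyapunov construction. Let $\psi(s;x,u)$ be the flow of the plant with frozen input. Put $\lambda=a/2$ and
$$V(x,u)=\sup_{s\ge0}\mathrm e^{\lambda s}|\psi(s;x,u)-\pi_x(u,w)|.$$
By (A3), $|\xi|\le V\le M|\xi|$, and the supremum can be restricted to $s\le\lambda^{-1}\ln M$. Gronwall's inequality then shows that $V$ is Lipschitz, with a constant $\ell_V$ independent of $w$.

For small $s$ we have $V(\psi(s;x,u),u)\le \mathrm e^{-\lambda s}V(x,u)$ and $x(t+s)=\psi(s;x(t),u(t))+o(s)$. Hence $\dot V\le-\lambda V+\ell_VL_k|\dot\eta|$. Take $S=\ell V$ and $T=\ell\ell_VL_k/\lambda$. $\square$

## III. A Cycle Condition for Low-Gain Integral Control

Let $0\le\delta<1$. A *$\delta$-path* of $F_w$ is a locally absolutely continuous curve $\gamma$ in $\mathcal D_w$ with
$$|\gamma'-F_w(\gamma)|\le\delta|F_w(\gamma)|.$$
Its velocity lies within the angle $\arcsin\delta$ of $F_w$. Along a $\delta$-path, $|(F\circ\gamma)'|\le2L|F\circ\gamma|$. The path therefore either rests at a zero of $F$ or never meets one.

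A *$\delta$-cycle* is a nonconstant periodic $\delta$-path. The *cycle margin* is
$$\delta^\star=\inf\{\delta\in[0,1):\ \text{some }F_w\text{ has a }\delta\text{-cycle}\},$$
with $\delta^\star=1$ if there are no cycles. It depends on the plant only through $\pi$. Finally, put
$$\bar\varepsilon(\delta)=\frac{\delta}{(1+\delta)(T+\delta L/\lambda)}. \tag{4}$$

**Theorem 3.1 (Regulation and Stability under Low-Gain Integral Control).** Let Assumption 2.1 hold, let the plant have lag $T$ and rate $\lambda$, and suppose that $\delta^\star>0$. Then for all $\varepsilon\in(0,\bar\varepsilon(\delta^\star))$ and all $w\in\mathcal W$:

1. every solution of (2) that remains in a compact subset of $\mathcal O_w$ satisfies $e(t)\to0$ and $\xi(t)\to0$;
2. if $F_w(\bar\eta)=0$ and $F_w$ is differentiable at $\bar\eta$ with Hurwitz Jacobian, then the equilibrium $(\pi_x(k(\bar\eta),w),\bar\eta)$ is exponentially stable.

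Some special cases help to interpret the margin. Let $J$ be the planar rotation by $\pi/2$.

- If the $F_w$ are uniformly contracting on convex invariant sets, as in [1], then $\delta^\star>0$ on the interiors of these sets (Proposition 3.6), and all Jacobians are Hurwitz.
- For $F(\eta)=-a_0\eta+b_0J\eta$ with $a_0>0$, the margin is the damping ratio $a_0/\sqrt{a_0^2+b_0^2}$.
- For $F(\eta)=J\eta-|\eta|^2\eta$ on the unit disc, the origin attracts every trajectory. Yet $\delta^\star=0$, because small circles are almost tangent to $F$.
- For $F(\eta)=\eta_2^2J\eta$ on the unit disc, $\delta^\star=1$, because the polar angle increases along all paths in each half-disc. Every circle about the origin is a heteroclinic loop, so no continuous function decreases strictly along all nonconstant trajectories.

The proof uses three lemmas. The first collects basic facts about cycles.

**Lemma 3.2 (Cycles).** Let $\delta<\delta_1<1$.

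1. A piecewise smooth closed curve in $\{F\ne0\}$ whose tangent is within the angle $\arcsin\delta$ of $F$ can be reparametrized as a $\delta$-cycle.
2. If there is a $\delta$-cycle, there is a smooth simple $\delta_1$-cycle.
3. If a $\delta$-path accumulates, as $\tau\to\infty$, at a point $q\in\mathcal D$ with $F(q)\ne0$, then there is a $\delta_1$-cycle.

*Proof:* 1) Take as velocity the orthogonal projection of $F$ onto the tangent line.

2) On a cycle there is $\sigma>0$ such that $F(\gamma(\tau_0))^{\mathsf T}\gamma'(\tau)>0$ whenever $|\tau-\tau_0|\le\sigma$. Hence there is a shortest closed subarc, and it is a simple $\delta$-cycle. Convolve it with a narrow smooth kernel. By uniform continuity of $F\circ\gamma$, the result is a $\delta_1$-cycle. It inherits the local monotonicity on slightly shorter windows and is uniformly close to the original, so it is still simple.

3) Choose a ball about $q$ on which $|F(q)|/2\le|F|\le2|F(q)|$. There is $\sigma>0$ such that a path which is close to $q$ at some time was in the concentric half-ball during the preceding $\sigma$ time units. Given $\alpha>0$, choose $\tau_1<\tau_2-\sigma$ with $\gamma(\tau_1)$ and $\gamma(\tau_2)$ within $\alpha$ of $q$. On $[\tau_2-\sigma,\tau_2]$, add to $\gamma$ the term
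$$\sigma^{-1}(\tau-\tau_2+\sigma)\,(\gamma(\tau_1)-\gamma(\tau_2)). \tag{5}$$
This closes the curve and changes $\gamma'$ and $F(\gamma)$ by $O(\alpha)$. Since $|F|\ge|F(q)|/2$ there, we obtain a $\delta_1$-cycle for small $\alpha$. $\square$

The second lemma justifies the model (1). It is an invariant-cone argument of the kind used for inertial manifolds [11].

**Lemma 3.3 (Exact Reduction).** Let $0<\delta<1$ and $\theta=\varepsilon/\bar\varepsilon(\delta)<1$. For each solution of (2) in $\mathcal O_w$, defined on $[0,t_\infty)$, there is $t_1\in[0,t_\infty]$ with the following properties. On $[0,t_1)$,
$$\delta|F(\eta)|<S\le S(0)\mathrm e^{-\lambda(1-\theta)t},\qquad \int_0^{t_1}|\dot\eta|\,\mathrm dt\le\frac{\varepsilon(1+\delta)S(0)}{\delta\lambda(1-\theta)}.$$
On $[t_1,t_\infty)$ we have $S\le\delta|F(\eta)|$, and $\tau\mapsto\eta(\tau/\varepsilon)$ is a $\delta$-path.

*Proof:* The function $y=S-\delta|F(\eta)|$ is locally Lipschitz in $t$. Where $y>0$, (3) gives
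$$|\dot\eta|\le\varepsilon(|F|+S)\le\varepsilon(1+1/\delta)S.$$
There, both $\dot S$ and $\dot y$ are at most
$$-\lambda S+(\lambda T+\delta L)|\dot\eta|\le-\lambda(1-\theta)S\le0.$$
Thus $y$ cannot become positive once it is nonpositive. Let $t_1$ be the first time at which $y\le0$, with $t_1=t_\infty$ if there is none. The bounds on $[0,t_1)$ follow by integration. After $t_1$,
$$|\dot\eta/\varepsilon-F|=|e+F|\le S\le\delta|F|.\qquad\square$$

For a matrix $A$, let $\delta^\star(A)$ be the margin of the field $z\mapsto Az$ on $\mathbb R^p$. The third lemma is in the spirit of the periodic-motion criteria for absolute stability in [12].

**Lemma 3.4 (Linear Paths).** If $A$ is Hurwitz and $\delta<\delta^\star(A)$, then all $\delta$-paths of $A$ satisfy $|z(\tau)|\le C\mathrm e^{-c\tau}|z(0)|$.

*Proof:* By homogeneity and the bound $|z'|\le2\|A\||z|$, it suffices to show that all paths with $|z(0)|=1$ reach $|z|\le1/2$ within a common time. Suppose they do not. The admissible velocity sets are compact and convex, so the Arzelà–Ascoli theorem gives a $\delta$-path on $[0,\infty)$ with $|z|\ge1/2$.

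Choose times tending to infinity along which $z/|z|$ converges and $|z|$ converges in $[1/2,\infty]$. For every $\alpha>0$ we then find $\tau_1<\tau_2-1$ and $\nu\ge1$ with
$$|\nu z(\tau_1)-z(\tau_2)|\le\alpha|z(\tau_2)|.$$
Fix $\delta_1\in(\delta,\delta^\star(A))$. On $[\tau_2-1,\tau_2]$ we have $|Az|\ge c|z(\tau_2)|$. For small $\alpha$, a linear correction as in (5) therefore gives a $\delta_1$-path $\tilde z$ from $z(\tau_1)$ to $\nu z(\tau_1)$.

Write $\tilde z'=(I+\Delta(\tau))A\tilde z$, where
$$\Delta=\frac{(\tilde z'-A\tilde z)(A\tilde z)^{\mathsf T}}{|A\tilde z|^2},\qquad\|\Delta\|\le\delta_1,$$
and extend $\Delta$ periodically. The monodromy matrix of $z'=(I+\sigma\Delta)Az$ has spectral radius less than $1$ at $\sigma=0$, and at least $\nu\ge1$ at $\sigma=1$. For some $\sigma\in(0,1]$ it therefore has an eigenvalue $\mu$ with $|\mu|=1$.

Take an eigenvector $v$ with $\operatorname{Re}v\ne0$. The solution starting at $\operatorname{Re}v$ is a $\delta_1$-path passing through the points $\operatorname{Re}(\mu^iv)$, $i\in\mathbb N$, so it accumulates at $\operatorname{Re}v$. Lemma 3.2(3) now contradicts $\delta_1<\delta^\star(A)$. $\square$

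*Proof of Theorem 3.1:* By continuity of (4), choose $\delta<\delta^\star$ with $\varepsilon<\bar\varepsilon(\delta)$. Let $t_1$ be as in Lemma 3.3.

*Step #1 — Regulation:* If $t_1=\infty$, then $S$ and $F(\eta)$ decay exponentially. Otherwise $\eta$ is eventually a $\delta$-path in a compact subset of $\mathcal D_w$. By Lemma 3.2(3), all its accumulation points are zeros of $F$. Hence $F(\eta)\to0$, and $S\le\delta|F(\eta)|\to0$. In both cases (3) gives statement 1.

*Step #2 — Margin of the Linearization:* Take $\bar\eta=0$ and $A=DF(0)$. Since $A$ is invertible,
$$|F(\eta)-A\eta|=o(|A\eta|).$$
A $\delta_1$-cycle of $A$, scaled down sufficiently, is thus a $\delta_2$-cycle of $F$ for any given $\delta_2>\delta_1$. Hence $\delta^\star(A)\ge\delta^\star>\delta$.

*Step #3 — Exponential Stability:* We use only that $\delta<\delta^\star(A)$ and $\varepsilon<\bar\varepsilon(\delta)$. Fix $\delta_1\in(\delta,\delta^\star(A))$. On a small ball about $0$, the $\delta$-paths of $F$ are $\delta_1$-paths of $A$, and $|\eta|\le C|F(\eta)|$. While the solution is in $\mathcal O_w$ with $\eta$ in this ball, Lemmas 3.3 and 3.4 give
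$$|\xi|+|\eta|\le\begin{cases}C|\xi(0)|\,\mathrm e^{-\lambda(1-\theta)t},&t<t_1,\\[2pt] C|\eta(t_1)|\,\mathrm e^{-c\varepsilon(t-t_1)},&t\ge t_1.\end{cases}$$
For small initial data these bounds keep the solution in that region. They then hold for all time, which proves statement 2. $\square$

### A. Tests for a Positive Margin

The margin has an exact dual description by the angle condition familiar from optimization [13]. We use the following theorem on time functions, which goes back to Hawking [14]; see [15] and [16, Thm. 2].

> Consider a continuous field of closed convex pointed cones on a manifold. Suppose its nonzero vectors lie in an open field of convex cones that admits no nonconstant piecewise smooth closed tangent curve. Then some smooth function has positive derivative along every nonzero vector of the closed cones.

**Proposition 3.5 (Lyapunov Test).** Let $0<\delta<1$. If for each $w$ there is a $C^1$ function $V_w$ on $\{\eta\in\mathcal D_w:F_w(\eta)\ne0\}$ satisfying
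$$\nabla V_w^{\mathsf T}F_w<-\delta\,|\nabla V_w|\,|F_w|, \tag{6}$$
then $\delta^\star\ge\delta$. Conversely, if $\delta^\star>\delta$, then smooth functions with this property exist.

*Proof:* Inequality (6) says that $\nabla V^{\mathsf T}v<0$ whenever $|v-F|\le\delta|F|$. This excludes $\delta$-cycles.

For the converse, take $\delta_1\in(\delta,\delta^\star)$. On $\{F\ne0\}$, consider the closed cones of half-angle $\arcsin\delta$ about $F$ and the open cones of half-angle $\arcsin\delta_1$. By Lemma 3.2(1), the latter admit no closed tangent curve. Apply the quoted theorem and change the sign. $\square$

The next test involves only Jacobians. Its hypothesis is the area contraction condition of Smith [17] and Muldowney [18], who used it to exclude periodic orbits.

**Proposition 3.6 (Area Contraction).** Suppose each $F_w$ is $C^1$, and each $\mathcal D_w$ is convex and forward invariant under the flow $\Phi_\tau$ of $F_w$. Suppose that there are $\kappa,\rho>0$ and $\Omega\ge0$ such that, for all $w$, all $\tau\ge0$, all vectors $v_1,v_2$, and at all points of $\mathcal D_w$,
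$$|D\Phi_\tau v_1\wedge D\Phi_\tau v_2|\le\kappa\mathrm e^{-\rho\tau}|v_1\wedge v_2|,\qquad\|DF_w-DF_w^{\mathsf T}\|\le\Omega. \tag{7}$$
Then $\delta^\star\ge\rho/\sqrt{\rho^2+\kappa^2\Omega^2}$.

One can always take $\Omega=2L$. The first inequality in (7) holds if the second additive compound $DF_w^{[2]}$ has matrix measure at most $-\rho$ in some fixed norm [18]. For $p=2$ this reads $\operatorname{tr}DF_w\le-\rho$, with $\kappa=1$. Contraction at rate $\rho_{\rm s}$ in any norm gives (7) with $\rho=2\rho_{\rm s}$.

*Proof:* Let $\gamma$ be a smooth closed curve in $\{F\ne0\}$ whose tangent is within an angle $\vartheta<\pi/2$ of $F$. The form $\alpha=F^{\mathsf T}\mathrm d\eta$ satisfies $\oint_\gamma\alpha>0$ and $|\mathrm d\alpha(v_1,v_2)|\le\Omega|v_1\wedge v_2|$.

By convexity, $\gamma$ bounds a surface in $\mathcal D$. By (7), the area of its image under $\Phi_\tau$ tends to zero. Stokes' theorem then gives $\oint_{\Phi_\tau\gamma}\alpha\to0$.

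Since $\partial_\tau\Phi_\tau=D\Phi_\tau F$, the cylinder swept out by $\Phi_\tau\gamma$, $\tau\ge0$, has area at most
$$\frac\kappa\rho\oint|\gamma'\wedge F(\gamma)|\le\frac\kappa\rho\tan\vartheta\oint_\gamma\alpha.$$
Applying Stokes' theorem to the cylinder yields
$$\oint_\gamma\alpha\le\frac{\Omega\kappa}{\rho}\tan\vartheta\oint_\gamma\alpha,$$
so $\Omega\kappa\tan\vartheta\ge\rho$. The claim follows from Lemma 3.2(2). $\square$

### B. Application to Strongly Interacting Loops

Consider a global plant with $k(\eta)=\eta$, $w\in\mathbb R^2$, and
$$\pi(u,w)=\begin{bmatrix}u_1+\varphi_1(u_2)\\u_2+\varphi_2(u_1)\end{bmatrix}-w,$$
where the $\varphi_i$ are bounded $C^1$ functions with $|\varphi_i'|\le b$. If $\varphi_1'(u_2)\varphi_2'(u_1)>1$ at some $u$, then for a suitable $w$ the reduced dynamics have a saddle. They are then not contracting in any norm.

However, $\operatorname{tr}DF_w=-2$ and $\Omega=2b$ is admissible, so $\delta^\star\ge(1+b^2)^{-1/2}$. Since $F_w(\eta)+\eta$ is bounded, every $\delta$-path with $\delta<1$ is bounded. Let $\varepsilon<\bar\varepsilon((1+b^2)^{-1/2})$. Lemmas 3.2 and 3.3 show that all closed-loop solutions are bounded and that $e\to0$, for every $w$. By Steps #2 and #3, every equilibrium with $\varphi_1'\varphi_2'<1$ is exponentially stable at the same gain, however close it is to a singularity of the DC gain.

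## IV. Necessity and Sharpness

We now fix $k$ and a map $\pi$ that is Lipschitz in $u$, uniformly in $w$. We consider all plants satisfying Assumption 2.1 with equilibrium map $\pi$. A plant can react to $\eta$ only through $u$, so we assume:

- (A5) $k$ has a Lipschitz left inverse $k^\dagger:\mathbb R^m\to\mathbb R^p$.

This holds for every linear feedback of full column rank. It is used only in the necessity proofs.

### A. Sharpness of the Gain Bound

**Theorem 4.1 (Oscillation above the Margin).** Let $\varepsilon,T,\lambda_0>0$ and suppose that $\delta^\star<\min\{1,\varepsilon T\}$. There is a plant with equilibrium map $\pi$, lag $T$, and rate $\lambda\ge\lambda_0$ for which, for some $w$, (2) has a periodic solution in $\mathcal O_w$ along which $e$ never vanishes. If $\pi$, $k$, and $k^\dagger$ are smooth, so is the plant.

*Proof:* By Lemma 3.2(2), some $F_w$ admits a smooth simple closed curve whose tangent makes an angle $\vartheta(\cdot)<\pi/2$ with $F$, where $\sin\vartheta<\varepsilon T$. Traversed at speed $|F|/\cos\vartheta$, it satisfies $|\gamma'-F(\gamma)|=|\gamma'|\sin\vartheta$. Approximating this speed by a smooth one, we obtain a smooth periodic $\gamma$ with
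$$|\gamma'-F(\gamma)|<\varepsilon T|\gamma'|.$$

Put $\eta(t)=\gamma(\varepsilon t)$, and let $\xi$ be the periodic solution of $\dot\xi=-\lambda\xi-\dot\eta$. As $\lambda\to\infty$, $\lambda\xi\to-\varepsilon\gamma'$ uniformly. Fix $\lambda\ge\lambda_0$ so large that $|F(\gamma)-\gamma'|<\lambda T|\xi|$ everywhere.

Since the curve is simple, the formula
$$N(\gamma)=(F(\gamma)-\gamma')\,\xi^{\mathsf T}/|\xi|^2$$
defines a matrix function on it. Using a tubular neighborhood and a cutoff, extend $N$ to a compactly supported function on $\mathbb R^p$ that is as smooth as $F$ and satisfies $\|N\|\le\lambda T$. Let $\chi:\mathbb R^p\to[0,1]$ be smooth, compactly supported, and equal to $1$ on the range of $\xi$. Consider the plant
$$\dot x=-\lambda\zeta,\qquad e=\pi(u,w)+\chi(\zeta)N(k^\dagger(u))\,\zeta,\qquad\zeta=x-k^\dagger(u).$$
It satisfies Assumption 2.1, and (3) holds with $S=\lambda T|\zeta|$. The pair $(\eta+\xi,\eta)$ is a closed-loop solution, with $e=-\gamma'\neq0$. $\square$

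Thus, when $\delta^\star<1$, the largest safe gain $\varepsilon_{\max}$ for the class of plants with lag $T$ and rate at least $\lambda$ satisfies
$$\frac{\delta^\star}{(1+\delta^\star)(T+\delta^\star L/\lambda)}\le\varepsilon_{\max}\le\frac{\delta^\star}{T}. \tag{8}$$
The ratio of the two bounds tends to $1$ as $\delta^\star\to0$, and is at most $4$ if $L\le\lambda T$. If $\delta^\star=0$, no positive gain is safe for the class, even after restricting to smooth plants when the data are smooth.

### B. Global Regulation and Global Stability

The plant of Theorem 4.1 depends on $\varepsilon$. We now construct one plant that exposes every possible failure at every small gain. In this subsection $\mathcal U_w=\mathbb R^m$ and $\mathcal D_w=\mathbb R^p$.

Smale's horseshoe [19] is a diffeomorphism of the 2-sphere with two disjoint compact sets $R_\pm$ such that every sequence of signs is the itinerary of some orbit through $R_+\cup R_-$. Take the product of $p$ copies and its suspension flow, with suspension coordinate $s\in[0,1]$. Let $\beta\ge0$ be smooth and supported in $(0,1)$, with $\int\beta=1$. Define $d=\beta(s)\chi$, where $\chi$ is a smooth $\mathbb R^p$-valued function on the product, and $\chi_i=\pm1$ when the $i$th factor lies in $R_\pm$.

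Embed the suspension in the unit sphere $\mathbb S$ of some $\mathbb R^q$, and extend the vector field and $d$ smoothly. We obtain a vector field $X$ on $\mathbb S$ with the following property. For every sequence $s_0,s_1,\ldots\in\{\pm1\}^p$, some orbit $\omega(t)$ of $X$ satisfies
$$d(\omega(t))=\beta(t-j)\,s_j\qquad\text{for }t\in[j,j+1],\ j=0,1,\ldots \tag{9}$$

The *test plant* has state $(y,z)\in\mathbb R^p\times\mathbb R^q$. With $\zeta=y-k^\dagger(u)$, $\varrho=|z|$, and $\omega=z/|z|$, it is
$$\dot y=-\zeta,\qquad\dot z=\varrho X(\omega)-z+\min\{|\zeta|,2\varrho\}\,\omega,\qquad e=\pi(u,w)-\varrho\,d(\omega), \tag{10}$$
extended continuously to $z=0$.

The terms $\varrho X(\omega)$ and $\varrho d(\omega)$ are homogeneous of degree one and smooth away from $z=0$. The term containing the minimum is the projection of $2z$ onto the ball of radius $|\zeta|$. Hence (10) is globally Lipschitz. For constant $u$ we have $\dot\zeta=-\zeta$ and $\dot\varrho\le-\varrho+|\zeta|$. So (10) is a global plant with equilibrium map $\pi$, and $\xi=(\zeta,z)$.

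**Lemma 4.2 (Shadowing).** There are $\varepsilon_0,C>0$, depending only on $p$ and $L$, with the following property. For each $\varepsilon<\varepsilon_0$, each $w$, and each $(\varepsilon/4)$-path $\gamma$ on $[0,\infty)$, the closed loop with (10) has a solution such that, with $g(t)=|F(\gamma(\varepsilon t))|$,
$$\eta(0)=\gamma(0),\quad|\xi(0)|\le2\varepsilon g(0),\quad|\eta(t)-\gamma(\varepsilon t)|\le C\varepsilon^2g(t),\quad|e(t)|\ge g(t)/2.$$

*Proof:* If $g\equiv0$, take the equilibrium. Otherwise $g>0$. In closed loop, $\dot\omega=X(\omega)$ and
$$\dot\eta=\varepsilon(F(\eta)+\varrho d),\qquad\dot\zeta=-\zeta-\dot\eta,\qquad\dot\varrho=-\varrho+\min\{|\zeta|,2\varrho\}. \tag{11}$$
Take $\eta(0)=\gamma(0)$, $\zeta(0)=-\varepsilon F(\gamma(0))$, and $\varrho(0)=\varepsilon g(0)$. All $O(\cdot)$ constants below depend only on $p$ and $L$.

*Step #1 — Amplitude:* Put
$$\phi=|F(\eta)|,\qquad a_1=\frac{|\zeta+\varepsilon F(\eta)|}{\varepsilon\phi},\qquad a_2=\frac{\varrho}{\varepsilon\phi},$$
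so that $a_1(0)=0$ and $a_2(0)=1$. While $a_2\in[1/2,2]$, we have $|\dot\eta|\le2\varepsilon\phi$ and $|\frac{\mathrm d}{\mathrm dt}F(\eta)|\le2L\varepsilon\phi$. In particular $\phi$ stays positive.

Then (11) gives $\dot a_1\le-(1-2L\varepsilon)a_1+O(\varepsilon)$, so $a_1=O(\varepsilon)$. Therefore $|\zeta|=(1+O(\varepsilon))\varepsilon\phi$, and $\dot a_2=1-a_2+O(\varepsilon)$. For small $\varepsilon$, it follows that $a_2$ never leaves $[1/2,2]$ and
$$\varrho(t)=(1+O(\varepsilon))\,\varepsilon\phi(t)\qquad\text{for all }t\ge0. \tag{12}$$
This holds for every signal $d$ of the form (9).

*Step #2 — Steering:* We follow $\gamma$ by chattering, as in the relaxation theory of differential inclusions. Let $E(t)=\eta(t)-\gamma(\varepsilon t)$. Choose $(s_j)_i=-1$ if $E_i(j)\ge0$, and $(s_j)_i=1$ otherwise. The solution of (11) on $[0,j]$ depends only on $s_0,\ldots,s_{j-1}$, so this defines a sequence recursively. We then choose $\omega(0)$ to realize it through (9).

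We claim that $|E_i(j)|\le2\varepsilon^2g(j)$ for all $i$ and $j$. This is true for $j=0$; suppose it is true at $j$. On $[j,j+1]$, both $g$ and $\phi$ equal $(1+O(\varepsilon))g(j)$, and
$$\dot E=\varepsilon\big(F(\eta)-F(\gamma)\big)+\varepsilon\varrho\,\beta(t-j)s_j-\varepsilon\big(\gamma'-F(\gamma)\big).$$
By (12) and Gronwall's inequality, $|E|=O(\varepsilon^2)g(j)$ on this interval. Integrating gives
$$E_i(j+1)=E_i(j)+\varepsilon^2g(j)\big((s_j)_i+b_i\big),\qquad|b_i|\le\tfrac14+O(\varepsilon)\le\tfrac12.$$
So $E_i$ takes a step toward zero, possibly crossing it, of length between $\frac12\varepsilon^2g(j)$ and $\frac32\varepsilon^2g(j)$. Hence
$$|E_i(j+1)|\le\tfrac32\varepsilon^2g(j)\le2\varepsilon^2g(j+1).$$
This proves the claim and the bound on $E$. Finally, $|e|\ge\phi-\varrho|d|\ge g/2$ for small $\varepsilon$. $\square$

We say that a property *holds at low gain* if, for every global plant with equilibrium map $\pi$, there is $\varepsilon^\star>0$ such that (2) has the property for all $\varepsilon\in(0,\varepsilon^\star)$ and all $w$.

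**Theorem 4.3 (Exact Global Conditions).** Assume (A4) and (A5).

1. At low gain, every bounded solution satisfies $e\to0$ if and only if $\delta^\star>0$.
2. At low gain, every solution is bounded and satisfies $e\to0$ if and only if $\delta^\star>0$ and, for some $\delta>0$, every $\delta$-path of every $F_w$ is bounded.
3. Let $F_w(\bar\eta_w)=0$. At low gain, the corresponding equilibrium is globally asymptotically stable if and only if there are $\delta>0$ and proper $C^1$ functions $V_w$, positive definite about $\bar\eta_w$, that satisfy (6) for all $\eta\ne\bar\eta_w$.

In each case, if the condition fails, then the test plant violates the property for every sufficiently small $\varepsilon$.

*Proof:* *Sufficiency.* Statement 1 is Theorem 3.1. For statement 2, Lemma 3.3 shows that for small $\varepsilon$ the curve $\eta$ consists of an arc of finite length followed by a $\delta$-path, and that $S\le\max\{S(0),\delta|F(\eta)|\}$. So all solutions are bounded, and statement 1 applies.

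For statement 3, $V_w$ is a strict Lyapunov function for the $\delta$-paths. Thus $\bar\eta_w$ is stable and globally attractive for them, and it is the only zero of $F_w$. The initial arc has length at most $C|\xi(0)|$, which together with the bound on $S$ gives closed-loop stability. If $t_1<\infty$, attractivity is inherited from the paths. If $t_1=\infty$, then $S\to0$ and $\eta$ converges to a zero of $F_w$, which must be $\bar\eta_w$.

*Necessity.* Fix $\varepsilon<\varepsilon_0$ with $CL\varepsilon^2\le1/2$, where $C$ is as in Lemma 4.2. Suppose the test plant has the property in question at this gain, for all $w$. Put $\delta=\varepsilon/4$.

A $\delta$-cycle would be shadowed by a bounded solution with $\inf|e|>0$. This proves necessity of $\delta^\star>0$ in statements 1 and 2. An unbounded $\delta$-path would be shadowed by an unbounded solution, because $|\eta-\gamma|\le\frac12|\gamma|+C\varepsilon^2|F(0)|$. This completes statement 2.

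In statement 3, the shadowing solution satisfies
$$|\xi(0)|\le2\varepsilon L|\gamma(0)-\bar\eta_w|,\qquad|\gamma(\varepsilon t)-\bar\eta_w|\le2|\eta(t)-\bar\eta_w|.$$
So $\bar\eta_w$ is stable and globally attractive for the $\delta$-paths. We now use the converse theorem of [20]: a stable and globally attractive equilibrium of an upper semicontinuous differential inclusion with nonempty compact convex values has a smooth, proper, positive definite strict Lyapunov function. For the inclusion (1), strict decrease is exactly (6). $\square$

### C. Exponential Stability

We next characterize the conclusion of [1, Thm. 3.1] itself. The sets $\mathcal U_w$ and $\mathcal D_w$ are again arbitrary.

**Theorem 4.4 (Exact Condition for Exponential Stability).** Assume (A4) and (A5). Let $F_w(\bar\eta_w)=0$, and let $F_w$ be differentiable at $\bar\eta_w$ with Jacobian $-G_w$. The following are equivalent.

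1. For every plant with equilibrium map $\pi$, there is $\varepsilon^\star>0$ such that the equilibrium corresponding to $\bar\eta_w$ is exponentially stable for all $\varepsilon\in(0,\varepsilon^\star)$ and all $w$.
2. Every $-G_w$ is Hurwitz, and
$$\Gamma=\sup_{w}\|G_w(sI+G_w)^{-1}\|_{\mathcal H_\infty}<\infty.$$

In that case one may take $\varepsilon^\star=\bar\varepsilon(1/\Gamma)$. The equivalence remains valid if statement 1 is restricted to the plants
$$\dot x=k^\dagger(u)-x,\qquad e=\pi(u,w)+N_w(x-k^\dagger(u)),\qquad\|N_w\|\le1. \tag{13}$$

Uniform contraction gives $\|\mathrm e^{-G_w\tau}\|\le\kappa\mathrm e^{-\rho\tau}$, and hence $\Gamma\le\kappa L/\rho$. This recovers the stability conclusion of [1]. The condition $\Gamma<\infty$ is strictly weaker: for example, $G_w=wI$ with $w\in(0,1]$ has $\Gamma=1$.

*Proof:* *2 implies 1.* Let $z$ be a $\delta$-cycle of $-G_w$, so that $z'=-G_wz+v$ with $|v|\le\delta|G_wz|$. Parseval's identity over one period gives
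$$\|G_wz\|_{\mathscr L_2}\le\Gamma\|v\|_{\mathscr L_2}\le\Gamma\delta\|G_wz\|_{\mathscr L_2}.$$
Hence $\delta^\star(-G_w)\ge1/\Gamma$, and Step #3 of the proof of Theorem 3.1 applies.

*1 implies 2.* An exponentially stable equilibrium at which the vector field is differentiable has a Hurwitz Jacobian. Taking $N_w=0$ in (13) shows that each $-G_w$ is Hurwitz.

In general, the linearized closed loop with (13) is $\dot\eta=-\varepsilon(G\eta+N\xi)$, $\dot\xi=-\xi-\dot\eta$. Let $\sigma\neq0$ with $\operatorname{Re}\sigma\ge0$. Then $\varepsilon\sigma$ is an eigenvalue whenever, for some $v\ne0$,
$$Nv=\frac{1+\varepsilon\sigma}{\varepsilon\sigma}(\sigma I+G)v. \tag{14}$$

Suppose $\Gamma=\infty$, and note that $G(sI+G)^{-1}=I-s(sI+G)^{-1}$. For each $\alpha\in(0,1/2)$ there are therefore $w$, $\omega>0$, and a complex unit vector $v$ with
$$|(\mathrm j\omega I+G_w)v|\le\alpha^2\omega.$$
In particular $\omega\le2L$. After multiplying $v$ by a phase, write $v=v_1+\mathrm jv_2$ with real $v_1\perp v_2$ and $|v_1|\ge|v_2|$.

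If $|v_2|\ge\alpha$, take $\sigma=\mathrm j\omega$. Prescribing $N$ on $v_1$ and $v_2$ gives a real solution of (14) with $\|N\|\le(1+2\varepsilon L)\alpha/\varepsilon$.

If $|v_2|<\alpha$, take $\sigma=\omega$ and replace $v$ by the real unit vector $v_1+v_2$. We have
$$(\omega I+G)(v_1+v_2)=(Gv_1-\omega v_2)+(Gv_2+\omega v_1)+2\omega v_2,$$
which has norm at most $2\alpha^2\omega+2\alpha\omega\le3\alpha\omega$. So (14) has a real solution with $\|N\|\le3(1+2\varepsilon L)\alpha/\varepsilon$.

For any given $\varepsilon$, a small $\alpha$ thus gives $\|N\|\le1$ and an eigenvalue with nonnegative real part. Each individual $\mathcal H_\infty$ norm is finite, so we can do this for $\varepsilon=1/i$, $i=1,2,\ldots$, with distinct parameters $w_i$. This defines one plant (13) that violates statement 1. $\square$

### D. The Role of Smoothness

Theorems 4.1 and 4.4 use only smooth plants when the data are smooth. The test plant (10), in contrast, is not differentiable at its equilibria. Theorem 4.3 cannot be restricted to uniformly smooth plants, because a gain chosen for one such plant can exploit bounds on its second derivatives.

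**Proposition 4.5 (Uniformly Smooth Plants).** There is a family of smooth planar fields $F_w$, with $k(\eta)=\eta$ and $\delta^\star=0$, that has the following property. For every global plant with this equilibrium map, for which $f$, $h$, and $\pi_x$ have Lipschitz Jacobians uniformly in $w$, there is $\varepsilon^\star>0$ such that $e\to0$ along all bounded solutions, for all $\varepsilon<\varepsilon^\star$ and all $w$.

*Proof:* Let $w\in\{1/i:i\ge10\}$. Take a smooth simple closed curve containing two disjoint horizontal segments, both traversed from left to right. Let $\mathcal N$ be a thin open tubular neighborhood whose parts over the segments are rectangles with height-to-length ratio at most $w^2$.

Choose $F_w$ smooth, nonzero exactly on $\mathcal N$, and within the angle $w$ of the tangent at the nearest point of the curve. On the two rectangles, let it point along $(\cos w,\sin w)$ and $(\cos w,-\sin w)$, respectively. Rescale so that $|\eta|\le w^2$ on $\mathcal N$, and so that $F_w$ and its first two derivatives are bounded by $w^2$. The central curves show that $\delta^\star=0$.

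A $\frac12$-path in $\mathcal N$ advances around $\mathcal N$ at a rate comparable to its speed. If $F\not\to0$ along it, the path has infinite length, so it crosses both rectangles lengthwise infinitely often. Such a crossing is impossible for a $\delta$-path with $\delta<\sin(w/2)$. Hence each single $F_w$ has positive margin, and by Theorem 3.1 it suffices to treat small $w$.

Let $\varepsilon$ be small and suppose that $e\not\to0$. By Lemma 3.3, $\eta$ is eventually such a $\frac12$-path, with $|\xi|\le C|F|$ and $|\frac{\mathrm d}{\mathrm dt}F|\le w^2|F|$. Linearizing at $u=0$, $\xi=0$ gives
$$\dot\xi=A_0\xi+B_0\dot\eta+O(w^2)|F|,\qquad\dot\eta=\varepsilon\big(F+C_0\xi+O(w^2)|F|\big).$$
Here $\|\mathrm e^{A_0t}\|\le M\mathrm e^{-at}$, and all bounds are independent of $w$ and $\varepsilon$.

For small $\varepsilon$, the matrix $A_\varepsilon=A_0+\varepsilon B_0C_0$ is uniformly exponentially stable. The vector $\tilde\xi=\xi+\varepsilon A_\varepsilon^{-1}B_0F$ obeys $\dot{\tilde\xi}=A_\varepsilon\tilde\xi+O(w^2)|F|$. Since $|F|$ varies at relative rate at most $w^2$, for small $w$ we get $\tilde\xi=O(w^2)|F|$ at all large times. Then
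$$\dot\eta=\varepsilon\big(NF+O(w^2)|F|\big),\qquad N=I-\varepsilon C_0A_\varepsilon^{-1}B_0,\qquad\|N-I\|\le\tfrac12.$$
Crossing both rectangles forces $N_{21}\cos w\pm N_{22}\sin w=O(w^2)$ for both signs. Since $N_{22}\ge1/2$, this is impossible for small $w$. $\square$

## V. Conclusions

For exponentially stable Lipschitz plants, low-gain integral control is governed exactly by relative perturbations of the reduced dynamics. Regulation is equivalent to a positive cycle margin. Global asymptotic stability is equivalent to the existence of a Lyapunov function with a uniform angle condition. Exponential stability with one gain for all disturbances is equivalent to a uniform bound on the complementary sensitivity of the linearized slow loop, together with its stability.

Two questions remain open. The first is the exact value of the gain threshold within the interval (8). The second is the exact condition when $k$ has no Lipschitz left inverse, as happens with input saturation. In that case our conditions are proved only to be sufficient.
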